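\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\widetilde\Theta}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Surfaces and graphs in the 3-sphere with prescribed symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which orientation-preserving actions of finite groups on closed surfaces extend over $S^3$. The main step is a re-embedding theorem: every invariant surface in $S^3$ is equivariantly diffeomorphic to the boundary of a regular neighborhood of an invariant graph. This gives a finite criterion for extendability, valid for all groups and all genera.

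When the genus of the quotient surface exceeds an absolute constant, the criterion reduces to the branch data and one homology class, and the surface can be embedded as a Heegaard surface.
\end{abstract}

\noindent{\bf Keywords } extendable action, symmetry of surface, spatial graph, Heegaard surface

\tableofcontents

\section{Introduction}

Let a finite group $G$ act faithfully on a closed connected oriented surface $\Sigma$ of genus $g$. The action is \emph{extendable} if there are an embedding $\Sigma\to S^3$ and an action of $G$ on $S^3$ for which the embedding is equivariant. All actions in this paper are smooth and preserve the orientations of both $\Sigma$ and $S^3$. By geometrization \cite{DL}, the action on $S^3$ may be taken to be a faithful representation $\rho:G\to SO(4)$.

Which actions are extendable? Wang, Wang, Zhang and Zimmermann raise this question in \cite{WWZZ1}. They analyse the actions with $|G|>4(g-1)$ and find the maximum order in each genus. In \cite{WWZZ2} they show that connected graphs of genus $g$ in $S^3$ have the same maximum, and they classify the extremal graphs. Both papers use the fact that for such large groups $\Sigma/G$ is a sphere with four cone points, which forces $\Sigma$ to bound a handlebody. The extendable cyclic actions were classified in \cite{NWW}, and in \cite{WW} with orientation-reversing maps included. For abelian groups the maximum order is known \cite{WZ}. To our knowledge there has been no criterion for a general finite group.

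We answer the question for all finite groups. The first result says that graphs account for every extendable action, and not only for the largest ones. We write $N(\cdot)$ for a small invariant regular neighborhood.

\begin{theorem}\label{graph}
Let $G\subset SO(4)$ be finite, and let $\Sigma\subset S^3$ be a closed connected invariant surface whose orientation is preserved by $G$. Then there is a connected $G$-invariant graph $\Gamma\subset S^3$ such that $\Sigma$ is equivariantly diffeomorphic to $\partial N(\Gamma)$.
\end{theorem}

Note that the action on $S^3$ is not changed, and that neither side of the original surface need be a handlebody.

To turn this into a criterion we need some definitions. Given $\rho$, let $\TT\subset S^3$ be the set of points with nontrivial stabilizer. It is a finite union of great circles, and $\Theta=\TT/G$ is the singular graph of the orbifold $\mathcal O=S^3/G$. The \emph{vertices} are the points with non-cyclic stabilizer. A circle of $\Theta$ without vertices counts as an edge. A \emph{singular subgraph} is an invariant set $K\subset\TT$, possibly empty, whose image in $\Theta$ is a union of vertices, closed edges and finitely many further points. Put
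$$\Sigma_K=\partial N(K).$$
Let $\F_1,\dots,\F_r$ be the components of the 2-orbifold $\Sigma_K/G$. Inclusion gives homomorphisms $\iota_i:\pi_1(\F_i)\to\pi_1(\mathcal O)=G$, defined up to conjugation. For $s\ge0$ there is a surjection
$$\pi_1(\F_1\#\cdots\#\F_r\#\,sT^2)\longrightarrow \pi_1(\F_1)*\cdots*\pi_1(\F_r)*F_s. \qquad (1.1)$$
Here $F_s$ is free of rank $s$, and the map kills the connected sum curves and one meridian in each torus.

\begin{theorem}\label{criterion}
An action of $G$ on $\Sigma$, with monodromy $\phi:\pi_1(\Sigma/G)\to G$, is extendable if and only if there are a faithful $\rho:G\to SO(4)$, a singular subgraph $K$, and an orientation-preserving diffeomorphism of orbifolds
$$\Sigma/G\cong\F_1\#\cdots\#\F_r\#\,sT^2$$
under which $\phi$ factors through $(1.1)$ and is conjugate to $\iota_i$ on $\pi_1(\F_i)$ for each $i$.

In particular, there is an algorithm which decides from $G$ and $\phi$ whether the action is extendable.
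\end{theorem}

If the quotient has enough handles, the search for a diffeomorphism can be replaced by a comparison of invariants. The \emph{branch data} of an action record the conjugacy classes of the rotations at the cone points. Two actions with the same branch data have a difference class $\delta$ in a quotient of $H_2(G;\Z)$; see Section \ref{invariant}.

\begin{theorem}\label{stable}
There is an absolute constant $h_0$, independent of $G$ and of the number of cone points, such that the following are equivalent whenever $\Sigma/G$ has genus at least $h_0$.
\begin{enumerate}
\item[(1)] The action is extendable.
\item[(2)] There are a faithful $\rho:G\to SO(4)$ and a singular subgraph $K$ such that $\Sigma$ and $\Sigma_K$ have the same branch data and $\delta(\Sigma,\Sigma_K)=0$.
\item[(3)] The action is extendable with $\Sigma$ embedded as a Heegaard surface.
\end{enumerate}
\end{theorem}

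In \cite{WWZZ1,WWZZ2} the maximum order is attained only by knotted embeddings when $g=21$ or $481$. Theorem \ref{stable} shows that the need for knotting is confined to quotients of bounded genus. It is not confined to bounded $g$, even for a fixed group (Example \ref{A5}). We do not optimize $h_0$, and we do not treat actions which reverse an orientation.

Section 2 lists the known results that we use and introduces tubings of surfaces.

Theorems \ref{graph} and \ref{criterion} are proved in Section 3. As in the proof of Fox's re-embedding theorem \cite{Fo}, we compress the surface to a union of spheres and then restore the tubes. The difficulty is that the tubes are nested, and that those lying along rotation axes cannot be moved. A fixed vertex of the dual tree selects one side of each component. We show that at every stage this side can be traded for a handlebody with the same singular set.

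Theorem \ref{stable} is proved in Section 4. The classification of actions on surfaces up to stabilization goes back to Livingston \cite{Li}, and was developed in \cite{DT,CLP,Sa}, with a stable range depending on $G$. To obtain an absolute range we combine Jordan's theorem with a connectivity argument of the kind used by Putman \cite{Pu1,Pu2}. Section 5 contains two examples.

\section{Known results and tubings of surfaces}

We use the following facts.
\begin{enumerate}
\item[(F1)] A smooth action of a finite group on a 3-ball is conjugate to a linear action \cite{KS}.
\item[(F2)] If a finite group acts on a compact orientable 3-manifold with compressible boundary, then there is a compressing disc each of whose translates is equal to it or disjoint from it \cite{MY}.
\item[(F3)] There is a constant $J$ such that every finite subgroup of $SO(4)$ has an abelian normal subgroup of index at most $J$ (Jordan's theorem).
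\item[(F4)] Apart from finitely many conjugacy classes, every finite subgroup of $SO(4)$ preserves a Hopf fibration.
\end{enumerate}
For (F4), lift the group to $S^3\times S^3$ and project to the two factors. If both images are binary polyhedral, the group has order at most $7200$. Otherwise one image normalizes a circle subgroup, whose cosets form an invariant Hopf fibration.

A \emph{$G$-surface} is a closed oriented surface, possibly disconnected or empty, with an orientation-preserving action of $G$ in which only finitely many points have nontrivial stabilizer. These are its \emph{singular points}. An \emph{equivalence} is an orientation-preserving equivariant diffeomorphism. We write $-P$ for $P$ with the opposite orientation.

Suppose that $D\subset S^3$ is a compact 3-dimensional submanifold invariant under $G\subset SO(4)$. The stabilizer of a point of $\partial D$ fixes the inward normal. Hence $\partial D$ is a $G$-surface which misses the vertices and is transverse to $\TT$. Corners will be rounded without mention.

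Consider two operations on a $G$-surface $P$.
\begin{enumerate}
\item[(T0)] Add a disjoint copy of $G\times S^2$.
\item[(T1)] Choose two discs, the \emph{feet}, whose $2|G|$ translates are pairwise disjoint. Remove the interiors of the translates and join each translated pair by an annulus, a \emph{tube}, equivariantly and compatibly with the orientation.
\end{enumerate}
These operations change nothing near the singular points. A \emph{tubing} of $P$ is a surface obtained from $P$ by finitely many of them, up to an equivalence which is the identity near the singular points. After an isotopy we may assume that the spheres are added first, and that the feet are mutually disjoint and avoid any given finite set of small discs.

If both feet lie in one disc with disjoint translates, we call (T1) a \emph{stabilization}. In the quotient it adds a handle with trivial monodromy. For connected $P$ the result of $k$ stabilizations is well defined, and we denote it by $P^{(k)}$.

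\begin{lemma}\label{slide}
Let $A$ be a nonempty connected $G$-surface and $B$ any $G$-surface. Form $Q_0$ from $A\sqcup B$ by joining each orbit of components of $B$ to $A$ by one orbit of tubes, placed arbitrarily. Then every connected tubing of $A\sqcup B$ is equivalent to some $Q_0^{(k)}$, by an equivalence which is the identity near the singular points.
\end{lemma}

\begin{proof}
Before an orbit of tubes is attached, one foot can be moved along any path which avoids the singular points and the orbit of the other foot. To do this, push the foot along the projected path in the quotient and lift the isotopy. The resulting surface changes only by an equivalence of the stated kind. So a foot can be put in any admissible position in its component.

Given a connected tubing, form a graph with a vertex for each orbit of components of $A$, of $B$ and of the added spheres, and with an edge for each orbit of tubes. This graph is connected. Attach first the tubes of a maximal tree, working outwards from $A$. At each step the part already joined to $A$ is a connected $G$-surface $A'$, and the next tube has one foot on $A'$ and one on a new component. If the new component is an added sphere, attaching its orbit does not change $A'$. Otherwise, after replacing the tube by a translate, we can move both feet to the positions prescribed in $Q_0$. Thus the tree produces $Q_0$. Each remaining tube has both feet on a connected surface, so it can be made into a stabilization.
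\end{proof}

\begin{lemma}\label{realize}
Let $G\subset SO(4)$ be finite and let $K$ be a singular subgraph. Every tubing of $\Sigma_K$ is equivalent to $\partial N(\Gamma)$ for an invariant graph $\Gamma\supset K$.
\end{lemma}

\begin{proof}
Start with $\Gamma=K$. To perform (T0), add a free orbit of points. To perform (T1), join the centers of the two feet by an arc in the complement of $\TT\cup N(\Gamma)$, which is connected. The action on this complement is free, and a generic arc is embedded in its 3-dimensional quotient. Hence the translates of the arc are disjoint. Extend them radially to $\Gamma$ and add them to the graph.
\end{proof}

\section{Graphs in $S^3$ provide all extendable actions}

\subsection{Drilling along the singular set}

In this subsection $H\subset SO(4)$ is a finite group with singular set $\TT$, and all submanifolds are $H$-invariant. For a compact 3-dimensional submanifold $D\subset S^3$, let $N_D$ be a thin regular neighborhood of $D\cap\TT$ in $D$. The surfaces $\partial D$ and $\partial N_D$ have the same singular points and coincide near them.

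Call $D$ \emph{elementary} if it is obtained from $N_D$ by attaching free orbits of 0-handles and 1-handles. Call $D$ \emph{good} if $\partial D$ is a tubing of $\partial N_D$. An elementary submanifold is good, and its components are handlebodies.

Put $M=D\cap\TT$. Let $L\subset M$ be an invariant closed subset without isolated points, whose frontier in $M$ is finite and misses both the vertices and $\partial D$. Let $N_L\subset N_D$ be a much thinner neighborhood of $L$, cut off by normal discs at the frontier points. Call a component of $L$ \emph{interior} if it misses $\partial D$. For each orbit of interior components choose one free orbit of radial arcs from $\partial N_L$ to $\partial N_D$. Let $Z$ be the result of removing from $N_D$ both $N_L$ and thin neighborhoods of these arcs.

\begin{lemma}\label{drill}
$Z$ is elementary, and $Z\cap\TT=\overline{M\setminus L}$.
\end{lemma}

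\begin{proof}
Let $r:N_D\to M$ be an equivariant regular neighborhood retraction whose fibers, away from the vertices, are normal discs. Then $r^{-1}(\overline{M\setminus L})$ is a regular neighborhood of $\overline{M\setminus L}$. The closure of $r^{-1}(L)\setminus N_L$ is a product $P\times[0,1]$, where $P$ is the lateral boundary of $r^{-1}(L)$. The group acts freely on $P$, and the components of $P$ correspond to those of $L$.

The boundary circles of $P$ lie over the frontier points of $L$ and over the points of $L\cap\partial D$. Let $\partial_0P$ be the union of the circles of the first kind. The product is attached to $r^{-1}(\overline{M\setminus L})$ along $\partial_0P\times[0,1]$.

Drilling the radial arcs replaces $P$ by a surface $P'$ in which each component belonging to an interior component of $L$ has been punctured. So every component of $P'/H$ has a boundary circle outside $\partial_0P/H$. Therefore $P'/H$ is obtained from a collar of $\partial_0P/H$ by attaching 0-handles and 1-handles. Lift these handles to $P'$ and multiply them by $[0,1]$.
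\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $D$ be good, with connected boundary, and let $D'\subset\operatorname{int}D$ be good, possibly empty or disconnected. Let $\alpha$ be a properly embedded arc in $\overline{D\setminus D'}$ with at least one end on $\partial D$. Suppose that distinct translates of $\alpha$ are disjoint, and that $\alpha$ either misses $\TT$ or lies in $\TT$ and contains no vertex. Let $E$ be obtained from $D$ by removing $D'$ and a thin neighborhood of $H\alpha$. If $\partial E$ is connected, then $E$ is good.
\end{lemma}

\begin{proof}
Put $M=D\cap\TT$ and $L=(D'\cup H\alpha)\cap\TT$, so that $E\cap\TT=\overline{M\setminus L}$. Let $Z$ be as in Lemma \ref{drill}, with the normal discs at the frontier points chosen in $\partial D'$. We may identify $N_Z$ with $N_E$, and $\partial Z$ is a tubing of $\partial N_Z$. So it suffices to show that $\partial E$ is a tubing of $\partial Z$.

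Write $L=L_1\sqcup L_2$, where $L_2$ is the union of the interior components. These are the components of $D'\cap\TT$ which are not touched by $H\alpha$. Correspondingly $N_{D'}=N_1\sqcup N_2$, where $N_2$ is a neighborhood of $L_2$. Put $B=-\partial N_2$.

If $\alpha\subset\TT$, let $A$ be obtained from $\partial D\sqcup-\partial N_1$ by attaching the annuli around the arcs $H\alpha$. If $\alpha$ misses $\TT$, then $N_1$ is empty and we put $A=\partial D$. Every component of $\partial N_1$ is joined to $\partial D$ by an annulus, so $A$ is connected in both cases.

The surface $\partial E$ is obtained from $\partial D\sqcup-\partial D'$ by attaching the annuli around $H\alpha$. If $\alpha$ misses $\TT$, this is an operation (T1). If $\alpha\subset\TT$, it takes place near singular points, so it commutes with tubings. Since $D'$ is good, it follows that
$$\partial E\ \text{ is a connected tubing of }\ A\sqcup B.$$
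Since $D$ is good, it follows in the same way that
$$A\ \text{ is a tubing of }\ \partial\big(\overline{N_D\setminus N_{L_1}}\big).$$

Now apply Lemma \ref{slide} to $A\sqcup B$. We are free to choose the joining tubes, and we choose those around the radial arcs in the definition of $Z$. Their feet can be assumed disjoint from the feet used in forming $A$. With this choice $Q_0$ is a tubing of $\partial Z$. Hence so is $\partial E\cong Q_0^{(k)}$.
\end{proof}

\subsection{Re-embedding invariant surfaces}

The induction requires a statement about disconnected surfaces. Let $G\subset SO(4)$ be finite, let $X\subset S^3$ be a compact invariant 3-dimensional submanifold, and put $S=\partial X$. The components of $S^3\setminus S$ are called \emph{regions}. Stabilizers are denoted by subscripts.

Suppose that $C$ is an invariant region. For a component $A$ of $S$, let $D_A$ be the closure of the side of $A$ not containing $C$. Any two of the $D_A$ are nested or disjoint. Comparing volumes, we see that $gD_A$ meets $D_A$ only if $g\in G_A$. So $G$ and $G_A$ have the same singular set in $D_A$.

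Each region $W\ne C$ has exactly one boundary component $A$ which separates it from $C$, and $G_W=G_A$. We call $A$ the \emph{parent} of $W$, and the other boundary components its \emph{children}. All boundary components of $C$ count as children.

\begin{proposition}\label{induction}
There is an invariant region $C$ such that $D_A$ is good for the group $G_A$, for every component $A$ of $S$.
\end{proposition}

\begin{proof}
We use induction on the sum of the squares of the genera of the components of $S$.

Suppose first that all components are spheres. The graph dual to $S$ is a finite tree. The group acts on it without inversions, since it preserves $X$. So it fixes a vertex, which is an invariant region $C$. Each $D_A$ is a ball. By (F1) it is elementary, and hence good.

Now suppose that some component has positive genus. Since $S^3$ is simply connected, van Kampen's theorem shows that some region has compressible boundary. Apply (F2) to its closure and its stabilizer, obtaining a disc $\Delta$. Distinct translates of this region have disjoint closures, because they all lie in $X$ or all lie outside $X$. So distinct $G$-translates of $\Delta$ are disjoint. If $G_\Delta$ exchanges the two sides of $\Delta$, replace $\Delta$ by a nearby parallel copy. Then $G_\Delta$ acts on a product neighborhood $\Delta\times[-1,1]$ by rotations of the first factor.

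Compress $S$ along the orbit of $\Delta$. The resulting surface $S'$ again bounds an invariant submanifold, and has smaller complexity. Let $C'$ be a region of $S'$ given by induction. We recover $S$ from $S'$ by attaching annuli around the orbit of the arc $\alpha=\{0\}\times[-1,1]$. This arc is properly embedded in the closure of a region $W$ of $S'$. It either misses $\TT$, or lies in $\TT$ and contains no vertex.

The set $C'\setminus N(G\alpha)$ is connected and invariant. Let $C$ be the region of $S$ which contains it. If a component $A$ of $S'$ is not touched by $G\alpha$, then $G_A$ and $D_A$ are unchanged. Any other component of $S$ is, up to translation, a surface $A^+$ formed from boundary components of $W$ and annuli around arcs of $G_W\alpha$. There are two cases.

\emph{Case 1: both ends of $\alpha$ lie on children of $W$.} Then $D_{A^+}$ is obtained from a disjoint union $D^*$ of manifolds $D_{A_i}$, with the $A_i$ children of $W$, by attaching 1-handles along translates of $\alpha$. By induction $D^*$ is good for $G_{A^+}$. If $\alpha$ misses $\TT$, then $A^+$ is a tubing of $\partial D^*$ and the singular set is unchanged. If $\alpha\subset\TT$, the handles are attached near singular points, and attaching the same handles to $N_{D^*}$ gives $N_{D_{A^+}}$. In both cases $D_{A^+}$ is good.

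\emph{Case 2: an end of $\alpha$ lies on the parent $A$ of $W$.} Put $H=G_A=G_W$ and $D=D_A$. Let $D'$ be the union of the $D_{A'}$ over all children $A'$ of $W$ touched by $H\alpha$. By induction $D$ and $D'$ are good for $H$. We have $G_{A^+}=H$, and $D_{A^+}$ is the manifold $E$ of Lemma \ref{key}. Its boundary $A^+$ is connected, so it is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Since $G$ preserves both orientations, it preserves each side of $\Sigma$. By Proposition \ref{induction} one side $D$ is good. The set $D\cap\TT$ collapses equivariantly to a singular subgraph $K$, so $\partial N_D$ is equivalent to $\Sigma_K$. Thus $\partial D$ is equivalent to a tubing of $\Sigma_K$. By Lemma \ref{realize} it is equivalent to some $\partial N(\Gamma)$, and $\Gamma$ is connected because $\Sigma$ is.
\end{proof}

\subsection{A finite criterion}

Conjugating $\rho$ by a reflection reverses the orientation of $\Sigma_K$. So the last proof and Lemma \ref{realize} give the following statement.

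\medskip
\noindent $(*)$ \emph{An action on $\Sigma$ is extendable if and only if $\Sigma$ is equivalent to a tubing of $\Sigma_K$ for some $\rho$ and some $K$.}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $\Sigma$ is a tubing of $\Sigma_K$. In the quotient, a maximal tree of tubes joins the $\F_i$ into a connected sum. Slide the two feet of each remaining tube next to each other in the quotient, so that the tube becomes a torus summand. The curves around all the tubes have trivial monodromy. Hence $\phi$ has the stated form.

Conversely, suppose that $\phi$ has this form. The connected sum curves and the meridians lift to free orbits of curves in $\Sigma$. Compress $\Sigma$ along them. The quotient of the resulting $G$-surface consists of the $\F_i$, with monodromy conjugate to $\iota_i$, and of nonsingular spheres. So this surface is $\Sigma_K$ together with free orbits of spheres, and $\Sigma$ is a tubing of $\Sigma_K$. The criterion now follows from $(*)$.

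It remains to describe the algorithm. There are finitely many $\rho$ up to conjugacy in $SO(4)$, and they can be listed with algebraic matrices. Each further point of $K/G$ contributes two cone points to $\Sigma_K/G$. So for each $\rho$ only finitely many $K$, up to isotopy, give the correct number of cone points. The genus of $\Sigma/G$ then determines $s$. This leaves a finite list of homomorphisms of the stated form. The mapping class group of $\Sigma/G$ is finitely generated and acts on the finite set of conjugacy classes of homomorphisms $\pi_1(\Sigma/G)\to G$. Enumerate the orbit of $\phi$ and compare it with the list.
\end{proof}

\begin{remark}
Theorem \ref{graph} holds, with the same proof, for finite group actions on any closed orientable irreducible non-Haken 3-manifold. There too, closed orientable surfaces separate and those of positive genus compress. If the manifold is not $S^3$, start the induction with the region lying outside all the balls bounded by the spheres.
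\end{remark}

\section{Actions with large quotient genus}

\subsection{The difference class}\label{invariant}

Let $P$ be a $G$-surface. At a singular point $x$ with stabilizer of order $m$, let $c_x\in G$ be the element which acts as the positive rotation by $2\pi/m$. The \emph{branch data} of $P$ assign to each conjugacy class of $G$ the number of orbits of points $x$ with $c_x$ in that class.

Commuting elements $c,z\in G$ define a map from the torus to $BG$, and so a class $c\wedge z\in H_2(G)=H_2(G;\Z)$. For fixed $c$ this is a homomorphism in $z$. Let $I(P)$ be the subgroup generated by the classes $c_x\wedge z$, where $x$ is singular and $z$ commutes with $c_x$.

Let $P^\circ$ be $P$ with invariant open discs about its singular points removed. If $P$ and $P'$ have the same branch data, there is an equivariant orientation-preserving diffeomorphism $\partial P^\circ\to\partial P'^\circ$. Use it to glue $P^\circ$ to $-P'^\circ$. We obtain a closed surface with a free action, and its quotient defines a class in $H_2(G)$.

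Two gluings differ by an equivariant diffeomorphism of $\partial P^\circ$. Their classes differ by the class of its mapping torus, which lies in $I(P)$. Moreover every element of $I(P)$ arises in this way. Indeed, on an orbit $G\times_{\langle c\rangle}S^1$ of boundary circles, the map $[g,t]\mapsto[gz,t]$ contributes $\pm c\wedge z$. So the classes of all gluings form exactly one coset
$$\delta(P,P')\in H_2(G)/I(P).$$
By construction $\delta(P,P'')=\delta(P,P')+\delta(P',P'')$. If $P'$ is a tubing of $P$, the trace of the surgeries is a free bordism, so $\delta(P,P')=0$.

The following lemma is known \cite{Li,DT,CLP,Sa}. We recall the short proof.

\begin{lemma}\label{bordism}
Let $P$ and $P'$ be connected $G$-surfaces with the same quotient genus and the same branch data. If $\delta(P,P')=0$, then $P^{(k)}$ is equivalent to $P'^{(k)}$ for some $k$.
\end{lemma}

\begin{proof}
Choose a gluing whose class is zero. The oriented bordism group $\Omega_2(BG)$ equals $H_2(G)$. So the quotient of the glued surface bounds a compact connected oriented 3-manifold over which the $G$-covering extends. Regard it as a cobordism, relative to the boundary, from $P^\circ/G$ to $P'^\circ/G$. It has a handle decomposition with only 1-handles and 2-handles. The covering of the middle level, with the discs put back, is a connected tubing of both $P$ and $P'$. Now apply Lemma \ref{slide} with $B=\emptyset$, and compare genera.
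\end{proof}

\subsection{Cancelling handles}

A \emph{block} is a compact connected oriented surface with one boundary component. Disjoint blocks in a connected surface can be banded together along a tree to form one block. Put $N=5J(J+1)$, with $J$ as in (F3).

\begin{lemma}\label{handle}
Let $G$ be isomorphic to a finite subgroup of $SO(4)$, and let $R$ be a block of genus $N$. Every homomorphism $\pi_1(R)\to G$ is trivial on some block of genus one in $R$.
\end{lemma}

\begin{proof}
First consider homomorphisms to an arbitrary group $Q$ of order $m$; here we follow an idea from \cite{DT}. A block of genus $m$ has disjoint meridians $a_1,\dots,a_m$, with base paths chosen so that every product $a_{i+1}\cdots a_j$ is represented by a nonseparating simple closed curve. Two of the $m+1$ products $1,a_1,a_1a_2,\dots,a_1\cdots a_m$ have the same image. So the block contains a nonseparating simple closed curve with trivial image.

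A block of genus $m(m+1)$ therefore contains $m+1$ disjoint blocks of genus one, each having a meridian with trivial image. Band them together. On the resulting block the homomorphism factors through the fundamental group of the handlebody defined by these meridians. Two of its $m+1$ free generators, say $b_i$ and $b_j$, have the same image. A handle slide replaces $b_i$ by $b_ib_j^{-1}$. This gives a block of genus one with trivial image in $Q$.

Let $A$ be an abelian normal subgroup of $G$ of index at most $J$. Apply the above with $Q=G/A$ in five disjoint blocks in $R$, and band together the five blocks obtained. We get a block of genus five whose fundamental group maps into $A$.

The group $A$ is diagonalizable in $GL_4(\mathbb C)$, so it is a product of at most four cyclic groups. A homomorphism from a block of genus $k$ to a cyclic group is a multiple of the intersection number with a nonseparating simple closed curve. So it vanishes on a block of genus $k-1$. Applying this to each cyclic factor in turn finishes the proof.
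\end{proof}

\begin{proposition}\label{cancel}
Let $G$ be isomorphic to a finite subgroup of $SO(4)$. Let $P$ and $P'$ be connected $G$-surfaces with the same branch data and the same quotient genus $h\ge 2N+2$. If $\delta(P,P')=0$, then $P$ is equivalent to $P'$.
\end{proposition}

\begin{proof}
By Lemma \ref{bordism} and induction, it suffices to show that $P^{(1)}\cong P'^{(1)}$ implies $P\cong P'$ whenever $h\ge2N+2$. Let $F$ be the quotient of $P^{(1)}$ with its cone points removed. Call a block of genus one in $F$ \emph{trivial} if its monodromy is trivial. Replacing a trivial block by a disc produces a connected $G$-surface. Both $P$ and $P'$ arise in this way.

Isotopic trivial blocks give equivalent surfaces. So do disjoint trivial blocks, since the two surfaces are stabilizations of the connected surface obtained by removing both blocks. It therefore suffices to join any two trivial blocks, up to isotopy, by a chain of trivial blocks in which consecutive ones are disjoint.

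Consider the graph whose vertices are the isotopy classes of blocks of genus $N$ in $F$, with edges given by disjointness. We claim that it is connected. The pure mapping class group of $F$ acts transitively on the vertices. It is generated by the standard finite set of Dehn twists \cite[Section 4.4]{FM}, drawn with the punctures at the last handle. Let $R$ and $R^+$ be the blocks containing the first $N$ and the first $N+1$ handles. The curve of each generator $\tau$ either misses $\partial R$ or lies in $R^+$. Hence $\tau^{\pm1}R\subset R^+$. Outside $R^+$ there is a block of genus $N$, and it is adjacent to both $R$ and $\tau^{\pm1}R$. So the component of $R$ is invariant under all the generators, which proves the claim.

Given two trivial blocks, enlarge them to blocks of genus $N$ and join these by a path of positive length in the graph. By Lemma \ref{handle} each intermediate vertex contains a trivial block. These form the required chain.
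\end{proof}

\subsection{Heegaard surfaces with prescribed singular set}

\begin{lemma}\label{tunnel}
There is an absolute constant $\gamma$ with the following property. Every finite $G\subset SO(4)$ has an invariant graph $\Lambda\supset\TT$ whose exterior $W=\overline{S^3\setminus N(\Lambda)}$ is a handlebody, with $W/G$ a handlebody of genus at most $\gamma$.
\end{lemma}

\begin{proof}
For any one group, the 1-skeleton of a barycentrically subdivided invariant triangulation will do, apart from the bound on the genus. So by (F4) we may assume that $G$ preserves a Hopf fibration $p:S^3\to S^2$.

The induced finite subgroup of $O(3)$ has index at most $8$ in a group generated by the reflections in the sides of a spherical triangle. This is seen from the list of finite subgroups of $O(3)$; see \cite{CS}. The resulting triangulation of $S^2$ has at most $24$ orbits of edges, and an element which preserves a simplex fixes it pointwise.

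Let $e$ be a closed edge. Horizontal lifts identify $p^{-1}(e)$ with $e\times S^1$, and $G_e$ acts faithfully on the second factor as a cyclic or dihedral group. Let $Y_e\subset S^1$ be one orbit in the cyclic case, and the set of fixed points of the reflections in the dihedral case. Make these choices equivariantly in $e$. Then $G_e$ permutes the arcs of $S^1\setminus Y_e$ freely and transitively.

Let $\Lambda$ be the union of the fibers over the vertices and of the arcs $e\times Y_e$. The stabilizer of an open triangle acts trivially on $S^2$. It therefore consists of rotations along the Hopf fibers, and acts freely. It follows that $\Lambda\supset\TT$.

The exterior $W$ consists of one solid torus over each triangle, and of one 1-handle dual to each rectangle into which $\Lambda$ cuts the annuli $p^{-1}(e)$. It is connected, so it is a handlebody. Likewise $W/G$ consists of solid tori and at most $24$ one-handles, so it is a handlebody of genus at most $25$.
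\end{proof}

\begin{lemma}\label{model}
Let $G\subset SO(4)$ be finite, $K$ a singular subgraph, and $h\ge2\gamma$. There is an invariant Heegaard surface of $S^3$ which is a tubing of $\Sigma_K$ and has quotient genus $h$.
\end{lemma}

\begin{proof}
Take $\Lambda$ and $W$ as in Lemma \ref{tunnel}, and put $D=N(\Lambda)$. Then $D$ is obtained from a neighborhood $N_D$ of $\TT$ by attaching free orbits of 0-handles and 1-handles. Let $L$ be a small closed neighborhood of $K$ in $\TT$. All its components are interior. Form $Z$ as in Lemma \ref{drill}, with the radial arcs ending away from the handles, and hence on $\partial W$.

Let $V$ be the union of $W$, $N_L$ and the neighborhoods of the radial arcs. It is a connected union of handlebodies and 1-handles, so it is a handlebody. Since $W$ is made of free orbits of 0-handles and 1-handles, $\partial V$ is a tubing of $\partial N_L\cong\Sigma_K$. The exterior of $V$ is $Z$ with the handles of $D$ attached. By Lemma \ref{drill} it is elementary. Its boundary is connected, so it is a handlebody too.

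The first Betti number $b_1(\Lambda/G)$ equals the genus of $W/G$, and $b_1(K/G)\le b_1(\Lambda/G)$. In the quotient each component of $K/G$ is joined to $W/G$ by one tube. So the genus of $\partial V/G$ is
$$b_1(\Lambda/G)+b_1(K/G)\le2\gamma.$$
Now add free orbits of small unknotted handles until the quotient genus is $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Put $h_0=\max\{2\gamma,\,2N+2\}$. Clearly (3) implies (1). If (1) holds, then by $(*)$ the surface $\Sigma$ is equivalent to a tubing of some $\Sigma_K$, which gives (2).

Assume (2). By Lemma \ref{model} there is an invariant Heegaard surface $\Sigma'$ which is a tubing of $\Sigma_K$ and has the same quotient genus as $\Sigma$. Then $\Sigma$ and $\Sigma'$ have the same branch data, and
$$\delta(\Sigma,\Sigma')=\delta(\Sigma,\Sigma_K)+\delta(\Sigma_K,\Sigma')=0.$$
By Proposition \ref{cancel} they are equivalent. This gives (3).
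\end{proof}

\section{Non-extendable actions and knotted actions}

The first example shows that the class $\delta$ is needed in Theorem \ref{stable}.

\begin{example}
Let $G=\Z_n\times\Z_n$ with $n\ge3$. A free action on $\Sigma$ has a class in $H_2(G)\cong\Z_n$. A faithful 4-dimensional real representation of $G$ must be a sum of two rotation planes. So its image is the group of all diagonal unitary $2\times2$ matrices whose entries are $n$-th roots of unity, and $\TT$ consists of two disjoint circles.

If $\Sigma_K$ has no singular points, then $K$ is empty, one circle, or both circles. For one circle, $\Sigma_K$ is a torus whose class generates $H_2(G)$. For both circles, the two tori cobound a region with a free action, so the class is zero. Composing $\rho$ with an automorphism of $G$ multiplies the class by a determinant, which can be any unit.

Hence the class of an extendable free action is zero or a generator. The converse holds when the quotient genus is at least $h_0$. Every class is realized by a free action when the quotient genus is at least three. So for composite $n$ there are non-extendable free actions of arbitrarily large genus.
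\end{example}

The second example shows that Theorem \ref{graph} cannot provide handlebodies on both sides, and that the hypothesis of Theorem \ref{stable} cannot be replaced by a lower bound on $g$.

\begin{example}\label{A5}
Let $G=A_5\subset SO(3)\subset SO(4)$. Then $\Theta$ has two vertices, joined by three edges of indices $2$, $3$ and $5$. Let $K/G$ consist of $k\ge2$ points on the edge of index $5$. Two distinct subgroups of order $5$ generate $A_5$. So Theorem \ref{criterion}, with $s=0$, gives an extendable action whose quotient is a sphere with $2k$ cone points of index $5$. Its genus is $g=48k-59$.

This action is not realized by any Heegaard surface. In the irreducible 4-dimensional representation of $A_5$, the elements of order $5$ have no fixed points on $S^3$. So any extension uses an icosahedral representation plus a trivial summand. The surface $\Sigma/G$ misses the edges of indices $2$ and $3$. These edges form a cycle, which must lie on one side of it. But the quotient of a handlebody is built from quotients of balls joined by 1-handles \cite{MMZ}. If its boundary has genus zero, these pieces are joined in the pattern of a tree, and its singular set contains no cycle.
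\end{example}

\end{document}
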